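\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sptree}{\mathcal{T}}
\newcommand{\LP}{\mathrm{LP}}
\DeclareMathOperator{\Ex}{\mathbb{E}}
\newcommand{\kcut}{\textsc{$k$-Cut}\xspace}

\title{A Short Proof of the Tree Packing Theorem for Minimum $k$-cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Chekuri, Quanrud and Xu \cite{CQX} showed that, in any optimum dual
  solution to the Naor--Rabani LP relaxation, every minimum $k$-cut
  crosses some tree at most $2k-3$ times. The difficulty in their
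  theorem lies in bounding the integrality gap of the LP by
  $2(1-1/n)$. Earlier proofs of this bound use a primal-dual
  algorithm, complementary slackness, the principal sequence of
  partitions, or an induction built on the theorem of Tutte and
  Nash-Williams.

  In this paper we give a short, direct proof. We threshold a
  fractional solution at random and charge each resulting component to
  its first vertex. This yields the tree packing theorem and its
  consequences with the original constants. The only outside facts used
  are Kruskal's algorithm and LP duality.
\end{abstract}

\section{Introduction}
\label{sec:intro}
An instance of \kcut consists of an undirected graph $G=(V,E)$,
capacities $c:E\to\mathbb{R}_+$ and an integer $k\ge2$. One seeks a
cheapest set of edges whose deletion leaves $k$ or more components.
Goldschmidt and Hochbaum \cite{GH94} showed that the problem is NP-hard
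in general and solvable in polynomial time for each fixed $k$. Saran and
Vazirani \cite{SV95} gave a $(2-2/k)$-approximation.

Tree packing is one of the main tools for solving the problem exactly.
If a spanning tree has few edges in an optimum cut, then the cut can be
recovered by guessing those edges. Karger \cite{Karger00} used this idea
for $k=2$. Thorup \cite{Thorup08} extended it to all $k$, with a packing
in which some tree has at most $2k-2$ edges in the cut. Chekuri, Quanrud
and Xu \cite{CQX} took their trees from the dual of an LP relaxation of
Naor and Rabani \cite{NR01} and lowered the bound to $2k-3$. They
deduced a faster deterministic algorithm and a bound of
$O(n^{\lfloor2\alpha(k-1)\rfloor})$ on the number of
$\alpha$-approximate $k$-cuts. Both consequences have since been
improved \cite{GHLL22,LV26,Vaughn26}, but the dual packing is still an
ingredient of the recent algorithms \cite{LV26,Vaughn26}.

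\paragraph{Motivation and contributions:}
The tree packing theorem of \cite{CQX} follows by a brief averaging
argument once one knows that the integrality gap of the LP is at most
$2(1-1/n)$. A simpler proof of the theorem therefore has to simplify
this bound. We know of four earlier proofs of it.

Chekuri, Guha and Naor \cite{CGN06} derived it from the primal-dual
algorithm for Steiner trees, and Quanrud \cite{Quanrud22} streamlined
their rounding. Two more proofs are in \cite{CQX}. One applies
complementary slackness to a fully fractional optimum, and reduces to
that case by contracting and deleting edges while preserving optimality.
The other solves the LP through the principal sequence of partitions and
then appeals to the analysis of Ravi and Sinha \cite{RS08}. The shortest
proof known to us is the recent one of Cong, Xu and Zhao \cite{CXZ26},
which also applies to matroids. They delete a minimum cut and split a
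fractional solution in two: a solution for $k=2$, and a suitably
rescaled solution for the remaining, disconnected, graph. They repeat
this $k-1$ times. In each round they invoke the bound for $k=2$, which
for graphs comes from the theorem of Tutte and Nash-Williams.

We give a proof that treats all $k$ at once, in the original graph. It
has no induction and no case analysis, and it does not assume the case
$k=2$. It consists of two observations.
\begin{itemize}
\item Thresholding a feasible solution gives a random partition that, in
  expectation, has at least $k$ parts and costs no more than the
  solution (Lemma~\ref{lem:threshold}).
\item Number the vertices, and for each vertex but the first take a
  cheapest cut separating it from all earlier ones. Any $k-1$ of these
  cuts leave at least $k$ components, and each part of the random
  partition can pay for the cut of its first vertex
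  (Lemma~\ref{lem:first}).
\end{itemize}
From these we obtain the main theorem of \cite{CQX} in full: for every
optimum or near-optimum dual solution, every approximate cut, and with
the same constants (Theorem~\ref{thm:main} and
Corollary~\ref{cor:respect}).

The ingredients have precedents. Writing the length of a minimum
spanning tree as an integral of component counts is folklore, and the
components formed by Kruskal's algorithm also underlie the rounding in
\cite{CGN06,Quanrud22}. The cuts separating each vertex from its
predecessors are those of the minimum cut algorithm of Hao and Orlin
\cite{HO94}. Taking the cheapest $k-1$ out of $n-1$ cuts, and charging
them to all parts but one of a partition, is the idea of Saran and
Vazirani \cite{SV95}, who take the cuts from a Gomory--Hu tree. Our
contribution is the observation that such a charging needs $k$ parts
only \emph{in expectation}, so that it applies to the LP, and that a
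vertex ordering suffices to carry it out. The deductions from the gap
bound in Section~\ref{sec:packing} follow \cite{Karger00,CQX} and are
included to make the proof complete.

\paragraph{Organization:}
Section~\ref{sec:prelim} fixes notation and recalls the LP.
Section~\ref{sec:packing} states the gap bound and derives the tree
packing theorem and its consequences. Section~\ref{sec:gap} contains the
new argument and can be read right after Section~\ref{sec:prelim}.
Section~\ref{sec:opt} records a by-product on optimum LP solutions,
which the main theorem does not need.

\section{Preliminaries}
\label{sec:prelim}
The graph $G$ has $n$ vertices and $m$ edges, and $2\le k\le n$. We take
$G$ to be connected, adding edges of capacity zero if needed, and write
$\sptree$ for the family of its spanning trees, viewed as edge sets. For
$w\in\mathbb{R}^E$ and $A\subseteq E$ put $w(A)=\sum_{e\in A}w_e$. For
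$S\subseteq V$, the set $\delta(S)$ consists of the edges with exactly
one end in $S$.

A partition $\cP$ of $V$ has $|\cP|$ nonempty parts, and $E(\cP)$ is the
set of edges joining different parts. Thus
$\sum_{S\in\cP}c(\delta(S))=2c(E(\cP))$. We call $E(\cP)$ a \emph{cut}
if $|\cP|\ge2$ and a \emph{$k$-cut} if $|\cP|\ge k$. The least capacity
of a $k$-cut is $\lambda_k$. An edge set whose deletion leaves at least
$k$ components contains a $k$-cut, so its capacity is at least
$\lambda_k$. A tree $T$ \emph{$h$-respects} $A\subseteq E$ if
$|T\cap A|\le h$.

\begin{figure}[htb]
  \centering
  \fbox{$\begin{aligned}
    \min\quad & c\cdot x\\
    \text{s.t.}\quad & \sum_{e\in T}x_e\ge k-1 && T\in\sptree\\
    & 0\le x_e\le 1 && e\in E
  \end{aligned}$}
  \qquad
  \fbox{$\begin{aligned}
    \max\quad & (k-1)\textstyle\sum_{T}y_T-z(E)\\
    \text{s.t.}\quad & \sum_{T\ni e}y_T\le c_e+z_e \qquad e\in E\\
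    & y,z\ge 0
  \end{aligned}$}
  \caption{The Naor--Rabani relaxation (left) and its dual (right).}
  \label{fig:lp}
\end{figure}

Figure~\ref{fig:lp} shows the relaxation and its dual. The primal is
feasible (take $x=\mathbf 1$) and bounded, so by LP duality the two
programs have a common optimum value $\LP_k$. For $0\le\eps<1$, a
feasible dual solution is \emph{$(1-\eps)$-approximate} if its value is
at least $(1-\eps)\LP_k$. Optimum solutions are the case $\eps=0$.

\section{Tree packings from the dual LP}
\label{sec:packing}
The following bound is proved from first principles in
Section~\ref{sec:gap}.

\begin{theorem}[Integrality gap \cite{CGN06}]
  \label{thm:gap}
  $\lambda_k\le 2(1-1/n)\,\LP_k$.
\end{theorem}

The main theorem follows from it by averaging.

\begin{theorem}[Tree packing \cite{CQX}]
  \label{thm:main}
  Let $(y,z)$ be a $(1-\eps)$-approximate dual solution with $y\ne0$,
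  and draw a tree $T$ with probability proportional to $y_T$. Let
  $\alpha\ge1$ and let $A\subseteq E$ satisfy $c(A)\le\alpha\lambda_k$.
  Then for every integer $h\ge0$,
  \[
    \Pr[\,T\text{ $h$-respects }A\,]\;\ge\;
    1-\frac{2\alpha(k-1)(1-1/n)}{(1-\eps)(h+1)}.
  \]
\end{theorem}

\begin{proof}
  Put $\tau=\sum_Ty_T$ and $\gamma=2\alpha(1-1/n)/(1-\eps)\ge1$. By
  Theorem~\ref{thm:gap},
  \[
    c(A)\le\gamma(1-\eps)\LP_k\le\gamma\bigl((k-1)\tau-z(E)\bigr).
  \]
  Summing the dual constraints over $e\in A$ gives
  \[
    \tau\Ex|T\cap A|\le c(A)+z(A)\le c(A)+\gamma z(E)
    \le\gamma(k-1)\tau .
  \]
  By Markov's inequality,
  $\Pr[\,|T\cap A|\ge h+1\,]\le\gamma(k-1)/(h+1)$.
\end{proof}

The condition $y\ne0$ only ensures that there is a tree to draw. It is
automatic when $\lambda_k>0$, because Theorem~\ref{thm:gap} then gives
$\LP_k>0$. In the rest of this section we exclude the degenerate case
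$\lambda_k=0$.

\begin{corollary}
  \label{cor:respect}
  Let $A$ be a minimum $k$-cut. Every optimum dual solution has a tree
  in its support that $(2k-3)$-respects $A$. If $\eps<1/(2k-1)$, every
  $(1-\eps)$-approximate dual solution has a tree in its support that
  $(2k-2)$-respects $A$.
\end{corollary}

\begin{proof}
  Take $\alpha=1$ in Theorem~\ref{thm:main}. For $\eps=0$ and $h=2k-3$
  the probability is at least $1/n$. For $h=2k-2$ it is positive, since
  $(1-\eps)(2k-1)>2k-2$.
\end{proof}

\subsection{Counting approximate $k$-cuts}
If $T$ $h$-respects $E(\cP)$, then $\cP$ arises by deleting at most $h$
edges of $T$ and grouping the resulting components. For fixed $h$ there
are $O(n^h)$ ways to do this.

\begin{corollary}
  For fixed $k$ and $\alpha\ge1$, there are
  $O(n^{\lfloor2\alpha(k-1)\rfloor})$ cuts of capacity at most
  $\alpha\lambda_k$. In particular, this bounds the number of
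  $\alpha$-approximate $k$-cuts.
\end{corollary}

\begin{proof}
  Let $N$ be the number of such cuts and let
  $h=\lfloor2\alpha(k-1)\rfloor$. A tree drawn from an optimum dual
  solution $h$-respects each of them with probability at least
  $q=1-2\alpha(k-1)/(h+1)$, a positive constant. No tree $h$-respects
  more than $O(n^h)$ cuts, so $qN=O(n^h)$.
\end{proof}

\subsection{Finding all minimum $k$-cuts}
Let $\beta(m,n)$ be the time needed to compute a basic optimum solution
of the dual LP.

\begin{corollary}
  For fixed $k\ge3$, all minimum $k$-cuts can be found deterministically
  in $O(mn^{2k-3}+\beta(m,n))$ time.
\end{corollary}

\begin{proof}
  The dual has $m$ constraints besides nonnegativity, so a basic
  solution uses at most $m$ trees. For each of them, try every way of
  deleting at most $2k-3$ edges and grouping the components into at
  least $k$ parts. Keep the cheapest candidates overall, each recorded
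  by its tree, deleted edges and grouping (a cut may have several
  records). By Corollary~\ref{cor:respect} these are exactly the minimum
  $k$-cuts.

  To evaluate the $O(n^{2k-3})$ candidates of one tree, list the
  vertices in preorder and tabulate the two-dimensional prefix sums of
  the capacity matrix, in $O(n^2)$ time. Rooted subtrees are intervals
  in this order, so each part of a candidate is a union of $O(k)$
  intervals. The capacity of the candidate is then a sum over $O(k^2)$
  rectangles of the matrix, and each takes constant time.
\end{proof}

\section{A short proof of the integrality gap}
\label{sec:gap}
Theorem~\ref{thm:gap} follows by applying the next two lemmas, in turn,
to an optimum primal solution.

\begin{lemma}
  \label{lem:threshold}
  For every feasible primal solution $x$ there is a random partition
  $\cP$ of $V$ with $\Ex|\cP|\ge k$ and $\Ex c(E(\cP))\le c\cdot x$.
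\end{lemma}

\begin{proof}
  Choose $t\in[0,1]$ uniformly, and let $\cP$ consist of the components
  of $(V,\{e:x_e\le t\})$. An edge $e$ lies in $E(\cP)$ only if $x_e>t$,
  which has probability $x_e$. Hence $\Ex c(E(\cP))\le c\cdot x$.

  Let $T$ be the tree built by Kruskal's algorithm with lengths $x$.
  Once the edges with $x_e\le t$ have been scanned, the components of
  its forest are the parts of $\cP$. So exactly $|\cP|-1$ edges of $T$
  have $x_e>t$, and $\Ex|\cP|-1=x(T)\ge k-1$.
\end{proof}

\begin{lemma}
  \label{lem:first}
  If $\cP$ is a random partition of $V$ with $\Ex|\cP|\ge k$, then
  $\lambda_k\le2(1-1/n)\Ex c(E(\cP))$.
\end{lemma}

\begin{proof}
  Number the vertices $v_1,\dots,v_n$ in any fixed order. For $i\ge2$
  let
  \begin{align*}
    \mu_i&=\min\{c(\delta(S)):S\subseteq V,\ v_i\text{ is the first vertex of }S\},\\
    r_i&=\Pr[\,v_i\text{ is the first vertex of its part in }\cP\,].
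  \end{align*}
  A cut attaining $\mu_i$ separates $v_i$ from all earlier vertices.
  Deleting these cuts for any $k-1$ indices therefore puts the
  corresponding vertices and $v_1$ in $k$ different components. Hence
  any $k-1$ of the $\mu_i$ sum to at least $\lambda_k$.

  Every part has one first vertex, so
  $\sum_{i\ge2}r_i=\Ex|\cP|-1\ge k-1$. Since $0\le r_i\le1$ and
  $\mu_i\ge0$, the sum $\sum_{i\ge2}r_i\mu_i$ is at least the sum of the
  $k-1$ smallest $\mu_i$. Moreover, a part $S$ with first vertex $v_i$
  has $c(\delta(S))\ge\mu_i$. Thus
  \[
    \lambda_k\;\le\;\sum_{i\ge2}r_i\mu_i\;\le\;
    \Ex\sum_{S\in\cP:\,v_1\notin S}c(\delta(S)).
  \]
  The right side depends on the order only through $v_1$. Average over
  the $n$ choices of $v_1$. Each part is left out at least once, so
  \[
    \lambda_k\;\le\;\Bigl(1-\frac1n\Bigr)\Ex\sum_{S\in\cP}c(\delta(S))
    \;=\;2\Bigl(1-\frac1n\Bigr)\Ex c(E(\cP)).\qedhere
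  \]
\end{proof}

This proves Theorem~\ref{thm:gap}, and with it everything in
Section~\ref{sec:packing}.

\begin{remark}
  The usual example shows that the factor is attained. On a cycle with
  unit capacities and $k=2$ we have $\lambda_2=2$, while $x_e=1/(n-1)$
  is feasible and costs $n/(n-1)$.
\end{remark}

\section{Optimum LP solutions and the Lagrangean bound}
\label{sec:opt}
Barahona \cite{Barahona00} and Ravi and Sinha \cite{RS08} bound
$\lambda_k$ from below by $\max_{b\ge0}L(b)$, where
\[
  L(b)=\min_{\cP}\bigl\{c(E(\cP))+b(k-|\cP|)\bigr\}.
\]
In \cite{CQX} this bound is shown to equal $\LP_k$, by building a dual
solution from Thorup's recursive tree packing. We do not revisit that
construction. Lemma~\ref{lem:threshold} gives the equality, and an
optimum primal solution, without it. Below, $\chi^A$ is the incidence
vector of $A\subseteq E$.

\begin{theorem}[\cite{CQX}]
  For some $b\ge0$ there are partitions $\cP_1,\cP_2$ that attain $L(b)$
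  and satisfy $|\cP_1|\le k\le|\cP_2|$. Given any such $b,\cP_1,\cP_2$,
  choose $\theta\in[0,1]$ with $\theta|\cP_1|+(1-\theta)|\cP_2|=k$. Then
  $x^*=\theta\chi^{E(\cP_1)}+(1-\theta)\chi^{E(\cP_2)}$ is an optimum
  primal solution, and $\LP_k=L(b)=\max_{b'\ge0}L(b')$.
\end{theorem}

\begin{proof}
  Let $\cP$ be the random partition that Lemma~\ref{lem:threshold} gives
  for an optimum primal solution. For every $b\ge0$,
  \[
    L(b)\le\Ex\bigl[c(E(\cP))+b(k-|\cP|)\bigr]\le\LP_k .
  \]
  So $L$, a minimum of finitely many affine functions, attains its
  maximum over $[0,\infty)$ at some $b$. Its right slope there is at
  most $0$, which yields $\cP_2$. If $b>0$ its left slope is at least
  $0$, which yields $\cP_1$; if $b=0$ take $\cP_1=\{V\}$.

  Now take any $b,\cP_1,\cP_2$ as in the statement. Every spanning tree
  has at least $|\cP_j|-1$ edges in $E(\cP_j)$, so $x^*$ is feasible.
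  Averaging the equations $L(b)=c(E(\cP_j))+b(k-|\cP_j|)$ with weights
  $\theta$ and $1-\theta$ gives $L(b)=c\cdot x^*\ge\LP_k$. Equality
  therefore holds throughout.
\end{proof}

Consecutive members of the principal sequence of partitions
\cite{Narayanan91} attain $L(b)$ at a common breakpoint $b$. Taking the
two whose sizes bracket $k$ gives the primal solution described in
\cite{CQX}.

\end{document}
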